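\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\LL}{\mathrm{LL}}
\newcommand{\tF}{\mathrm{F}}
\newcommand{\tr}{\operatorname{tr}}

\title{Minimax Rates for Functional Data in High Dimensions:\\ Positive Definiteness and New Phase Transitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

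\begin{document}
\maketitle

\begin{abstract}
Suppose that each of $n$ subjects carries $p$ random curves, and that each curve is measured with noise at about $T$ random time points. \citet{guo2025} bounded the elementwise maximum errors of local linear smoothers for twice differentiable mean and covariance functions in this model. We determine the minimax rates, up to constants, in both the $L_2$ norm and the supremum norm, for all $n$, $p$, $T\ge2$ and every order of H\"older smoothness. Finitely many moments suffice. For twice differentiable functions, the $L_2$ rates are $(nT)^{-2/5}+(\log p/n)^{1/2}$ for the means and $(nT^2)^{-6/17}+(nT)^{-2/5}+(\log p/n)^{1/2}$ for the covariances. These improve the known bounds in two ways. The factor $\log p$ disappears from the nonparametric terms, which moves the phase transitions. Moreover, the classical bivariate rate $(nT^2)^{-1/3}$ is not optimal, even for a single curve per subject, because positive definiteness restricts how a smooth covariance function can oscillate. We also sharpen the concentration inequalities for local linear smoothers. They are optimal in $L_2$ for the means, whereas no linear smoother is optimal for the covariances of sparse data.
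\end{abstract}

\section{Introduction}\label{sec:intro}

Most methods for functional data start from estimates of the mean and covariance functions. When $n$ curves are each measured with noise at about $T$ random time points, it is customary to pool the measurements and smooth them locally \citep{yao2005,li2010}. For twice differentiable functions, \citet{zhang2016} obtained the $L_2$ rates $(nT)^{-2/5}+n^{-1/2}$ for the mean and $(nT^2)^{-1/3}+n^{-1/2}$ for the covariance. The data are accordingly called sparse when $T$ is bounded, semi-dense when $T$ diverges more slowly than $n^{1/4}$, and ultra-dense beyond that order. The rate for the mean is minimax optimal \citep{cai2011}.

In neuroimaging and genomics, each subject carries a large number $p$ of curves. Functional graphical models \citep{qiao2019} and functional thresholding \citep{fang2024} then require simultaneous control of the $p$ mean functions $\mu_j$ and the $p^2$ covariance functions $\Sigma_{jk}$. \citet{guo2025} proved concentration inequalities for local linear smoothers under sub-Gaussian tails. With optimized bandwidths, their results give
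\begin{align}
\max_j\|\hat\mu^{\LL}_j-\mu_j\|_2&=O_P\Big\{\Big(\frac{\log p}{nT}\Big)^{2/5}+\Big(\frac{\log p}{n}\Big)^{1/2}\Big\},\label{old.mean}\\
\max_{j,k}\|\widehat\Sigma^{\LL}_{jk}-\Sigma_{jk}\|_2&=O_P\Big\{\Big(\frac{\log p}{nT^2}\Big)^{1/3}+\Big(\frac{\log p}{n}\Big)^{1/2}\Big\},\label{old.cov}
\end{align}
and the same rates in the supremum norm with $\log(p\vee n)$ in place of $\log p$. The resulting phase transition is at $T\asymp(n/\log p)^{1/4}$. \citet{petersen2024} treated general weights, unbalanced designs and sub-exponential tails. In his bounds, too, $\log p$ multiplies the whole variance. To our knowledge, \eqref{old.mean} and \eqref{old.cov} are the best available rates for this model.

For $p=1$, minimax rates for the covariance are known over other classes. Smooth sample paths or tensor-product smoothness lead to essentially univariate rates \citep{cai2010,chang2026}. \citet{yan2026} recently showed that the bivariate rate is optimal over classes defined by $L_2$ approximation. Their classes are larger than the class of covariance functions with bounded second derivatives, so their lower bound does not apply to it. For that class, the rate of \citet{zhang2016} has remained the benchmark; see the comparison in \citet{terada2026}. Two questions arise.
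\begin{itemize}
\item Must $\log p$ inflate the nonparametric terms in \eqref{old.mean} and \eqref{old.cov}?
\item What are the minimax rates in this model, and where do the phase transitions lie?
\end{itemize}
We answer both. Our contributions are as follows.
\begin{itemize}
\item First, we prove concentration inequalities for local linear smoothers in which the confidence level enters only the parametric term (Theorem~\ref{thm:LL}). This removes $\log p$ from the first terms of \eqref{old.mean} and \eqref{old.cov} without changing the estimators.

\item Second, and mainly, we determine the minimax elementwise maximum rates for the means and the covariances, in both norms and for every smoothness $\alpha>0$ (Theorems~\ref{thm:conc} and~\ref{thm:minimax}). No growth condition links $n$, $p$ and $T$. The means and the design density are unknown, and finitely many moments suffice. For $\alpha=2$ and $2\le p\le e^n$, the $L_2$ rates are
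\begin{equation}\label{new}
(nT)^{-2/5}+\Big(\frac{\log p}{n}\Big)^{1/2}
\quad\text{and}\quad
(nT^2)^{-6/17}+(nT)^{-2/5}+\Big(\frac{\log p}{n}\Big)^{1/2}.
\end{equation}
The exponent $6/17$ exceeds $1/3$, and no linear smoother attains it (Theorem~\ref{thm:linear}).

\item Third, we locate the phase transitions. They depend on the norm and on the target, and the covariance has an additional one, at $T\asymp n^{2/13}$ for fixed $p$. See Remarks~\ref{rmk:fixed} and~\ref{rmk:high}.
\end{itemize}

Several of our tools have clear precedents. Positive definiteness is known to accelerate the eigenvalue decay of a smooth kernel \citep{reade1983,kuhn1987}. Trace-norm regularization of covariance functions was studied by \citet{klt2015} and \citet{wong2019}. The closest estimator is that of \citet{chang2026}, who threshold the singular values of dyadic blocks over classes defined by path or mixed smoothness. They also obtain the supremum-norm rate for a single mean function. Rates in which a logarithmic term is added to a complexity term are familiar from sparse additive models \citep{raskutti2012} and robust mean estimation \citep{lugosi2019}. Our lower bound for linear smoothers follows the quadratic hull idea of \citet{donoho1990}.

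\medskip\noindent{\bf Outline of the paper}. Section~\ref{sec:method} defines the estimators. Section~\ref{sec:theory} states the results and describes the phase transitions. Section~\ref{sec:app} gives two applications. The proofs are in the appendix.

\medskip\noindent{\bf Notation}. Let $\cU=[0,1]$ and $[q]=\{1,\dots,q\}$. The symbols $\vee$ and $\wedge$ denote maximum and minimum, $I(\cdot)$ is an indicator, and $[y]_M=(-M)\vee(y\wedge M)$. We write $\|\cdot\|_r$ for the $L_r$ norm on $\cU$ or $\cU^2$, and $(g\otimes g')(u,v)=g(u)g'(v)$. A function on $\cU^2$ is identified with its integral operator. The Schatten norm $\|\cdot\|_{\cS_q}$ is the $\ell_q$ norm of the singular values. Thus $\|\cdot\|_{\cS_1}$ is the trace norm and $\|\cdot\|_{\cS_2}=\|\cdot\|_2$ is the Hilbert--Schmidt norm, written $\|\cdot\|_\tF$ for matrices. For a random variable $Z$, put $\|Z\|_{(x)}=(\E|Z|^x)^{1/x}$.

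For $\alpha>0$, let $\alpha_0=\lceil\alpha\rceil-1$. The H\"older ball $\cH^\alpha(L)$ on $\cU$ or $\cU^2$ consists of the functions whose partial derivatives of orders $0,\dots,\alpha_0$ are bounded by $L$, and whose derivatives of order $\alpha_0$ are H\"older continuous with exponent $\alpha-\alpha_0$ and constant $L$. The positive constants $c$ and $C$, and those implicit in $\asymp$, $\lesssim$ and $\gtrsim$, may vary from line to line. They depend only on the constants in the assumptions, the kernel, and the tuning constant $R$ below.

\section{Methodology}\label{sec:method}

Let $\bX_i=(X_{i1},\dots,X_{ip})$, $i\in[n]$, be independent copies of a vector $\bX=(X_1,\dots,X_p)$ of random functions on $\cU$. Write $\mu_j=\E X_j$, $\Gamma_{jk}=\E(X_j\otimes X_k)$ and $\Sigma_{jk}=\Gamma_{jk}-\mu_j\otimes\mu_k$. We observe the pairs $(U_{ijt},Y_{ijt})$, where
\begin{equation}\label{model}
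Y_{ijt}=X_{ij}(U_{ijt})+\varepsilon_{ijt},\qquad i\in[n],\ j\in[p],\ t\in[T_{ij}].
\end{equation}
The errors $\varepsilon_{ijt}$ are copies of a centered variable $\varepsilon_j$. The counts $T_{ij}$ are deterministic, and $T=\min_{i,j}T_{ij}$.

\subsection{Local Linear Smoothers}

We recall the estimators of \citet{guo2025}. Let $K$ be a kernel and $K_h=h^{-1}K(\cdot/h)$. Then $\hat\mu_j^{\LL}(u)$ is the intercept $b_0$ of the minimizer of
\[
\sum_{i=1}^n v_{ij}\sum_{t=1}^{T_{ij}}\{Y_{ijt}-b_0-b_1(U_{ijt}-u)\}^2K_h(U_{ijt}-u),
\]
and $\widehat\Sigma_{jk}^{\LL}(u,v)$ is the intercept of the minimizer of
\[
\sum_{i=1}^n w_{ijk}\sum_{(t,t')\in\cT_i}\{\Theta_{itt'}-b_0-b_1(U_{ijt}-u)-b_2(U_{ikt'}-v)\}^2K_h(U_{ijt}-u)K_h(U_{ikt'}-v).
\]
Here $v_{ij}$ and $w_{ijk}$ are deterministic weights, and $\cT_i=[T_{ij}]\times[T_{ik}]$, with the diagonal removed if $j=k$. As in the theory of \citet{guo2025}, the raw covariances $\Theta_{itt'}=\{Y_{ijt}-\mu_j(U_{ijt})\}\{Y_{ikt'}-\mu_k(U_{ikt'})\}$ use the true means. A smoother is set to zero if the eigenvalues of its local design matrices are not bounded away from zero over the domain.

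\subsection{Multiscale Estimators}\label{sec:multi}

Our second procedure does not use the true means. Let $V_l$ be the space of functions that are polynomials of degree at most $\alpha_0$ on each of the $2^l$ dyadic subintervals of $\cU$. Let $P_l$ be the orthogonal projection onto $V_l$, and put $Q_0=P_0$ and $Q_l=P_l-P_{l-1}$.

The target $\theta$ is either $\mu_j$, in which case we set $D=1$, or $\Gamma_{jk}$, in which case we set $D=2$. Write $\bP_l=P_l^{\otimes D}$. Given an accuracy $\rho\in(0,1]$, let $d=2^J$ be the largest power of two with $d\le\rho^{-1/\alpha}$. We call the dyadic intervals of length $1/d$ cells. Let $e_z\in V_J$ represent evaluation at $z$, so that $\langle e_z,g\rangle=g(z)$ for $g\in V_J$. Put $n_1=\lfloor n/2\rfloor$, $n_2=n-n_1$ and $T'=\lfloor T/2\rfloor$.

\smallskip\noindent{\it Step 1: the design.} On $V_J$, form the Gram operator
\[
\widetilde G_j=\frac1{n_1T}\sum_{i\le n_1}\sum_{t\le T}e_{U_{ijt}}\otimes e_{U_{ijt}}.
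\]
It is block diagonal, with one block for each cell. Obtain $\widehat G_j$ by moving each eigenvalue to the nearest point of $[m_f,M_f]$, where $m_f$ and $M_f$ bound the design density. Put $\kappa_{j,z}=\widehat G_j^{-1}e_z$.

\smallskip\noindent{\it Step 2: two reconstructions of each curve.} For $i>n_1$, let
\[
A_{ij}=\frac1{T'}\sum_{t\le T'}Y_{ijt}\kappa_{j,U_{ijt}},\qquad
B_{ik}=\frac1{T'}\sum_{T'<t\le2T'}Y_{ikt}\kappa_{k,U_{ikt}}.
\]
Set $\xi_i=A_{ij}$ if $D=1$, and $\xi_i=A_{ij}\otimes B_{ik}$ if $D=2$.

\smallskip\noindent{\it Step 3, for the $L_2$ norm.} Let $\cK$ be the closed convex set of all $g\in V_J^{\otimes D}$ such that
\begin{align}
\|g-\bP_lg\|_\infty&\le R2^{-\alpha l} &&(0\le l\le J),\label{K1}\\
\|Q_l\,g\,Q_m\|_{\cS_1}&\le R2^{-\alpha(l+m)/2} &&(0\le l,m\le J),\label{K2}
\end{align}
where \eqref{K2} is imposed only if $D=2$. Define $\hat\theta$ as the $L_2$ projection onto $\cK$ of the trimmed average
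\[
\frac1{n_2}\sum_{i>n_1}\xi_i\,I\big(\|\xi_i\|_1\le\rho^{-\alpha/(\alpha+1)}\big).
\]

\noindent{\it Step 3, for the supremum norm.} Let $\cN$ consist of the $\alpha_0+1$ interior points that divide each cell into equal parts. Put $M=(1+d/T)^D\rho^{-1/2}$. Define $\hat\theta$ as the element of $V_J^{\otimes D}$ with
\[
\hat\theta(z)=\frac1{n_2}\sum_{i>n_1}[\xi_i(z)]_M\qquad(z\in\cN^D).
\]

\noindent{\it Step 4.} Put $\hat\mu_j=[\hat\theta]_L$ when $D=1$ and $\widehat\Gamma_{jk}=\hat\theta$ when $D=2$. Finally, let $\widehat\Sigma_{jk}=\widehat\Gamma_{jk}-\hat\mu_j\otimes\hat\mu_k$.

\begin{remark}
The projection is a convex program in $O(d^D)$ variables, and the pairs $(j,k)$ can be handled in parallel. Constraint \eqref{K2} is what yields the faster covariance rate. Constraint \eqref{K1} and the trimming control large deviations. The procedure uses $\alpha$, $L$, $m_f$ and $M_f$; we do not study adaptation to them.
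\end{remark}

\section{Theory}\label{sec:theory}

We work under the following conditions.

\begin{assumption}\label{a:mom}
Each $X_j$ has continuous paths. There are constants $c_0\ge1$ and $\sigma>0$ such that, for $s=12/(\alpha\wedge1)$, all $j\in[p]$ and all $g\in L_2(\cU)$,
\begin{equation}\label{mom}
\|\langle X_j-\mu_j,g\rangle\|_{(s)}\le c_0\sqrt s\,\langle g,\Sigma_{jj}g\rangle^{1/2},\qquad
\|\varepsilon_j\|_{(s)}\le c_0\sqrt s\,\sigma.
\end{equation}
\end{assumption}

\begin{assumption}\label{a:T}
We have $n\ge2$, and $2\le T\le T_{ij}\le\bar cT$ for a constant $\bar c$.
\end{assumption}

\begin{assumption}\label{a:design}
The $U_{ijt}$ have a common density $f$ with $0<m_f\le f\le M_f<\infty$. All the $\bX_i$, $U_{ijt}$ and $\varepsilon_{ijt}$ are mutually independent.
\end{assumption}

\begin{assumption}\label{a:smooth}
All the functions $\mu_j$ and $\Sigma_{jk}$ belong to $\cH^\alpha(L)$.
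\end{assumption}

\begin{assumption}[for local linear smoothers only]\label{a:LL}
Condition \eqref{mom} holds for all $s\ge2$. The kernel $K$ is a symmetric Lipschitz probability density on $[-1,1]$. The weights satisfy $v_{ij}\asymp(nT)^{-1}$ and $w_{ijk}\asymp(nT^2)^{-1}$.
\end{assumption}

For given counts $T_{ij}$, let $\cP$ be the class of distributions that satisfy Assumptions~\ref{a:mom}--\ref{a:smooth}. The dependence among $X_1,\dots,X_p$ is otherwise arbitrary, and $f$ need not be smooth.

The setting of \citet{guo2025} corresponds to $\alpha=2$ together with Assumption~\ref{a:LL}, whose first part is the moment form of their sub-Gaussian condition. We make explicit the uniform bounds on $\mu_j$, $\Sigma_{jk}$ and the error variances that are needed for constants free of $p$, and we ask for at least two observations per curve. We do not use their Assumption~5, which bounds the number of time points of a curve in each interval of length about $1/T$.

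\begin{theorem}\label{thm:LL}
Let Assumptions~\ref{a:mom}--\ref{a:LL} hold with $\alpha=2$. If $1\le x\le cn$ and $(x/n)^{1/3}\le h\le1/2$, then for each $j,k\in[p]$, with probability at least $1-Ce^{-x}$,
\begin{align*}
\|\hat\mu_j^{\LL}-\mu_j\|_2&\le C\{h^2+(nTh)^{-1/2}+(x/n)^{1/2}\},\\
\|\widehat\Sigma_{jk}^{\LL}-\Sigma_{jk}\|_2&\le C\{h^2+(nT^2h^2)^{-1/2}+(x/n)^{1/2}\}.
\end{align*}
\end{theorem}

\begin{remark}\label{rmk:LL}
In the inequalities of \citet{guo2025}, the middle terms carry a factor $x^{1/2}$. Write $x_p=\log(ep)$ and suppose that $x_p/n\to0$. Take $h=(nT)^{-1/5}\vee(x_p/n)^{1/4}$ for the means and $h=(nT^2)^{-1/6}\vee(x_p/n)^{1/4}$ for the covariances. A union bound, with $x$ a large multiple of $x_p$, gives
\begin{align}
\max_j\|\hat\mu_j^{\LL}-\mu_j\|_2&=O_P\{(nT)^{-2/5}+(x_p/n)^{1/2}\},\label{LL.mean}\\
\max_{j,k}\|\widehat\Sigma_{jk}^{\LL}-\Sigma_{jk}\|_2&=O_P\{(nT^2)^{-1/3}+(x_p/n)^{1/2}\}.\label{LL.cov}
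\end{align}
The lower limit on $h$ costs nothing, since the bias is already of parametric order at $h=(x/n)^{1/4}$.
\end{remark}

To state the optimal rates, define
\[
\beta=\Big(2+\frac1\alpha+\frac1{\alpha+1}\Big)^{-1}=\frac{\alpha(\alpha+1)}{2\alpha^2+4\alpha+1}.
\]
This exceeds the usual bivariate exponent $\alpha/(2\alpha+2)$, and it equals $6/17$ for $\alpha=2$. For $x\ge1$, let
\begin{align*}
\rho_{\mu,2}(x)&=\Big(\frac xn\Big)^{1/2}\vee\Big(\frac1{nT}\Big)^{\frac{\alpha}{2\alpha+1}},&
\rho_{\Sigma,2}(x)&=\rho_{\mu,2}(x)\vee\Big(\frac1{nT^2}\Big)^{\beta},\\
\rho_{\mu,\infty}(x)&=\Big(\frac xn\Big)^{1/2}\vee\Big(\frac{x+\log n}{nT}\Big)^{\frac{\alpha}{2\alpha+1}},&
\rho_{\Sigma,\infty}(x)&=\rho_{\mu,\infty}(x)\vee\Big(\frac{x+\log n}{nT^2}\Big)^{\frac{\alpha}{2\alpha+2}}.
\end{align*}

\begin{theorem}\label{thm:conc}
Let Assumptions~\ref{a:mom}--\ref{a:smooth} hold with any $\alpha>0$. Let $r\in\{2,\infty\}$ and $1\le x\le n/2$. Compute the estimators of Section~\ref{sec:multi} for the $L_r$ norm, with $\rho=\rho_{\mu,r}(x)$ when $D=1$, with $\rho=\rho_{\Sigma,r}(x)$ when $D=2$, and with a sufficiently large $R=R(\alpha,L)$. Then, for all $j,k\in[p]$,
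\[
\big(\E\|\hat\mu_j-\mu_j\|_r^x\big)^{1/x}\le C\rho_{\mu,r}(x),\qquad
\big(\E\|\widehat\Sigma_{jk}-\Sigma_{jk}\|_r^x\big)^{1/x}\le C\rho_{\Sigma,r}(x).
\]
In particular, each error exceeds $e$ times its bound with probability at most $e^{-x}$.
\end{theorem}

Our main result shows that these bounds, with $x=x_p=\log(ep)$, cannot be improved.

\begin{theorem}\label{thm:minimax}
Let $\alpha>0$ and $r\in\{2,\infty\}$. Uniformly over $n\ge2$, $p\ge1$ and $T\ge2$,
\begin{align*}
\inf_{\tilde\mu}\sup_{\cP}\E\max_{j\in[p]}\|\tilde\mu_j-\mu_j\|_r&\asymp1\wedge\rho_{\mu,r}(x_p),\\
\inf_{\widetilde\Sigma}\sup_{\cP}\E\max_{j,k\in[p]}\|\widetilde\Sigma_{jk}-\Sigma_{jk}\|_r&\asymp1\wedge\rho_{\Sigma,r}(x_p),
\end{align*}
where the infima run over all estimators. Moreover, for every estimator there is a member of $\cP$ with Gaussian curves, Gaussian errors and uniform time points under which the maximum error is at least $c$ times the right-hand side with probability at least $1/7$. For the covariances, this remains true if the means are known to be zero and the maximum is restricted to $j=k$.
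\end{theorem}

The minimax rates are therefore the same under Gaussian tails, sub-Gaussian tails and Assumption~\ref{a:mom}. We have not tried to minimize the moment order $s$.

Call an estimator of $\Sigma_{11}$ a \emph{linear smoother} if it has the form $\sum_i\sum_{t<t'}Y_{i1t}Y_{i1t'}\Phi_{itt'}$, where the functions $\Phi_{itt'}\in L_2(\cU^2)$ depend only on the time points. When $\mu_1=0$, this covers $\widehat\Sigma_{11}^{\LL}$ with any deterministic bandwidth and weights, as well as the usual spline and series estimators.

\begin{theorem}\label{thm:linear}
For every linear smoother $\widetilde\Sigma_{11}$, there is a member of $\cP$ with centered Gaussian curves and Gaussian errors under which
\[
\pr\big\{\|\widetilde\Sigma_{11}-\Sigma_{11}\|_2\ge c(nT^2)^{-\alpha/(2\alpha+2)}\big\}\ge c.
\]
\end{theorem}

Thus \eqref{LL.mean} is optimal among all estimators. The rate \eqref{LL.cov} is optimal among linear smoothers, but for fixed $p$ it is suboptimal whenever $T=o(n^{1/4})$.

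\begin{remark}\label{rmk:why}
The exponent $\beta$ has a simple interpretation. At accuracy $\rho$, a general function in $\cH^\alpha(L)$ on $\cU^2$ has $\rho^{-1/\alpha}\times\rho^{-1/\alpha}$ coefficients that can be varied freely. For a covariance function, positive definiteness bounds the trace norm of each off-diagonal block through the traces of two diagonal blocks. Smoothness along the diagonal makes those traces small, which gives \eqref{K2}. The largest array that can still be varied freely has size $\rho^{-1/\alpha}\times\rho^{-1/(\alpha+1)}$. Equating its number of entries with $nT^2\rho^2$ gives $\rho=(nT^2)^{-\beta}$. The $L_2$ approximation classes of \citet{yan2026} do not impose the same smoothness along the diagonal, so the two results are consistent.
\end{remark}

\begin{remark}\label{rmk:fixed}
Let $\alpha=2$ and let $p$ be fixed. The Hilbert--Schmidt rate for the covariances has three phases.
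\begin{enumerate}
\item If $T\lesssim n^{2/13}$, it is $(nT^2)^{-6/17}$. For sparse data this is $n^{-6/17}$.
\item If $n^{2/13}\lesssim T\lesssim n^{1/4}$, it is $(nT)^{-2/5}$. Here the covariance is no harder to estimate than the mean.
\item If $T\gtrsim n^{1/4}$, it is $n^{-1/2}$.
\end{enumerate}
\end{remark}

\begin{remark}\label{rmk:high}
Let $\alpha=2$ and $2\le p\le e^n$. The rate $(\log p/n)^{1/2}$ of fully observed curves is attainable exactly when $T$ is at least of the following order.
\begin{center}
\begin{tabular}{ll}
\hline
Target and norm & Threshold for $T$\\ \hline
Means, $L_2$ & $n^{1/4}(\log p)^{-5/4}$\\
Covariances, Hilbert--Schmidt & $n^{1/4}(\log p)^{-5/4}\vee n^{5/24}(\log p)^{-17/24}$\\
Means or covariances, supremum & $n^{1/4}(\log p)^{-5/4}\log(np)$\\ \hline
\end{tabular}
\end{center}
In the $L_2$ norm, sparse data therefore attain the fully observed rate once $\log p\gtrsim n^{1/5}$ for the means, and once $\log p\gtrsim n^{5/17}$ for the covariances. In the supremum norm, the rates and the threshold of \citet{guo2025} are optimal when $p\ge n$. For smaller $p$, Theorem~\ref{thm:minimax} removes the $\log n$ from their parametric term.
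\end{remark}

\section{Applications}\label{sec:app}

Any analysis that starts from an elementwise maximum bound inherits the new rates. We illustrate this with two applications considered by \citet{guo2025}. In this section $3x_p\le n/2$, and $\widehat\Sigma_{jk}$ is the estimator of Theorem~\ref{thm:conc} with $r=2$ and $x=3x_p$. By a union bound, the event
\[
\Omega=\Big\{\max_{j,k}\|\widehat\Sigma_{jk}-\Sigma_{jk}\|_2\le\lambda\Big\},\qquad\lambda=C\rho_{\Sigma,2}(x_p),
\]
has probability at least $1-e^{-3}/p$.

\subsection{Functional Principal Component Analysis}

Let $(\lambda_{jl},\phi_{jl})_{l\ge1}$ be the eigenpairs of $\Sigma_{jj}$, with $\lambda_{j1}>\lambda_{j2}>\cdots$, and put $\delta_{jl}=\min_{m\le l}(\lambda_{jm}-\lambda_{j,m+1})$. Let $(\hat\lambda_{jl},\hat\phi_{jl})$ be the eigenpairs of the projection of $\widehat\Sigma_{jj}$ onto the cone of positive semidefinite operators, with signs chosen so that $\langle\hat\phi_{jl},\phi_{jl}\rangle\ge0$.

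\begin{proposition}\label{prop:fpca}
On $\Omega$, we have $\max_j\sup_l\{|\hat\lambda_{jl}-\lambda_{jl}|+\delta_{jl}\|\hat\phi_{jl}-\phi_{jl}\|_2\}\le4\lambda$.
\end{proposition}

\subsection{Functional Thresholding}

Following the universal thresholding rule discussed by \citet{fang2024}, let $\widehat\Sigma^{\rm th}_{jk}=\widehat\Sigma_{jk}I(\|\widehat\Sigma_{jk}\|_2>2\lambda)$.

\begin{proposition}\label{prop:th}
Suppose that each row of $(\Sigma_{jk})$ has at most $s_0$ nonzero entries. On $\Omega$, we have $\max_j\sum_k\|\widehat\Sigma^{\rm th}_{jk}-\Sigma_{jk}\|_2\le3s_0\lambda$.
\end{proposition}

We do not claim that these two consequences are optimal for their own targets.

\appendix
\section{Technical Proofs}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

\subsection{Auxiliary Results}

For a bounded symmetric subset $\cF$ of a separable Hilbert space, define the seminorm $|\xi|_\cF=\sup_{g\in\cF}\langle\xi,g\rangle$.

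\begin{lemma}\label{lem:tal}
Let $\xi_1,\dots,\xi_N$ be independent integrable random elements with $\E\langle\xi_i,g\rangle^2\le\nu$ for all $g\in\cF$. Put $S=N^{-1}\sum_i(\xi_i-\E\xi_i)$ and let $x\ge1$.

(a) If $|\xi_i|_\cF\le b$ for all $i$, then
\[
\big\||S|_\cF\big\|_{(x)}\le C\{\E|S|_\cF+(\nu x/N)^{1/2}+bx/N\}.
\]

(b) If $\E\exp(|\xi_i|_\cF/b)\le2$ for all $i$, and $x\le N$, the same bound holds with $b\log(eN/x)$ in place of $b$.
\end{lemma}

\begin{proof}
Part (a) is Talagrand's inequality, in the form of \citet{klein2005}, after integrating the tail. For (b), let $M=2b\log(eN/x)$ and $\tau_i=|\xi_i|_\cF I(|\xi_i|_\cF>M)$. Then
\[
\E e^{\tau_i/(2b)}\le1+2e^{-M/(2b)}\le1+x/N.
\]
Hence $\pr\{\sum_i\tau_i>2b(x+y)\}\le e^{-y}$ for $y>0$, and $\|\sum_i\tau_i\|_{(x)}\le Cbx$. Replacing each $\xi_i$ by $\xi_iI(|\xi_i|_\cF\le M)$ changes $|S|_\cF$ by at most $N^{-1}\sum_i(\tau_i+\E\tau_i)$. Now apply (a) to the truncated variables.
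\end{proof}

We shall use the following scalar consequence. Suppose that each of $S_1,\dots,S_H$ is a centered average of $N$ independent real variables, bounded by $b$ and with second moments at most $\nu$. If $y\ge x$ and $H\le Ce^{2y}$, then
\begin{equation}\label{maxB}
\big\|\max_a|S_a|\big\|_{(x)}\le H^{1/y}\max_a\|S_a\|_{(y)}\le C\{(\nu y/N)^{1/2}+by/N\}.
\end{equation}

The next lemma is the usual localization argument for convex least squares.

\begin{lemma}\label{lem:proj}
Let $\cK$ be a closed convex subset of a Hilbert space, let $\theta\in\cK$, and let $\hat\theta$ be the projection of $\theta+B+S$ onto $\cK$. For $\rho>0$, put $\cF=\{g:\|g\|\le1,\ \rho g\in\cK-\cK\}$. Then $\|\hat\theta-\theta\|\le\rho+\|B\|+|S|_\cF$.
\end{lemma}

\begin{proof}
The difference $\Delta=\hat\theta-\theta$ satisfies $\|\Delta\|^2\le\langle B+S,\Delta\rangle$. If $\|\Delta\|>\rho$, then $\Delta/\|\Delta\|\in\cF$, because $\cK-\cK$ is convex and contains both $0$ and $\Delta$.
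\end{proof}

We also need the noncommutative Rosenthal inequality \citep{junge2008,junge2013}. Rectangular matrices are covered by padding them with zeros.

\begin{lemma}\label{lem:ros}
Let $q\ge2$ and let $M_1,\dots,M_N$ be independent centered random matrices of the same size. With a constant $C_q$ depending only on $q$,
\[
\E\Big\|\sum_iM_i\Big\|_{\cS_q}\le C_q\Big\{\Big\|\sum_i\E M_iM_i^\top\Big\|_{\cS_{q/2}}^{1/2}+\Big\|\sum_i\E M_i^\top M_i\Big\|_{\cS_{q/2}}^{1/2}+\Big(\sum_i\E\|M_i\|_{\cS_q}^q\Big)^{1/q}\Big\}.
\]
\end{lemma}

The last two lemmas hold under Assumptions~\ref{a:mom} and~\ref{a:smooth}.

\begin{lemma}\label{lem:path}
We have $\E\|X_j\|_\infty^s\le C$. If $\omega_1,\dots,\omega_N$ are independent random signs, independent of the curves, then
\[
\E\Big\|\sum_{i\le N}\omega_iX_{ij}\Big\|_\infty+\E\Big\|\sum_{i\le N}\omega_iX_{ij}\otimes X_{ik}\Big\|_\infty\le C\sqrt N.
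\]
\end{lemma}

\begin{proof}
The variance of $X_j(u)-X_j(v)$ is at most $C|u-v|^{\alpha\wedge1}$. In \eqref{mom}, let $g$ approach a point mass or a difference of two point masses. Fatou's lemma gives
\[
\|X_j(u)\|_{(s)}\le C,\qquad\|X_j(u)-X_j(v)\|_{(s)}\le C|u-v|^{(\alpha\wedge1)/2}.
\]
In particular, $\E|X_j(u)-X_j(v)|^s\le C|u-v|^6$. Let $Z$ be either of the two sums divided by $\sqrt N$. The Cauchy--Schwarz and Marcinkiewicz--Zygmund inequalities give $\E|Z(z)|^{s/2}\le C$ and $\E|Z(z)-Z(z')|^{s/2}\le C|z-z'|^3$. The exponents $6$ and $3$ exceed the dimension of the domain. Both claims thus follow from the moment form of Kolmogorov's continuity criterion.
\end{proof}

The kernel of $P_l$ is bounded by $C2^l$ and is supported on the diagonal dyadic squares of side $2^{-l}$. Hence $\bP_l$ acts separately on each dyadic interval or square, where it is bounded in the supremum norm and reproduces polynomials of degree at most $\alpha_0$. Since $\mu_j$ and $\Gamma_{jk}$ lie in $\cH^\alpha(C)$, Taylor's theorem and the kernel bound give
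\begin{equation}\label{approx}
\|\theta-\bP_l\theta\|_\infty\le C2^{-\alpha l},\qquad\|\bP_lg\|_\infty\le C2^l\|g\|_2.
\end{equation}

\begin{lemma}\label{lem:member}
If $R$ is large enough in terms of $\alpha$ and $L$, then $\bP_J\theta\in\cK$.
\end{lemma}

\begin{proof}
Condition \eqref{K1} follows from \eqref{approx}. For \eqref{K2}, put $P_l^\perp=\mathrm{Id}-P_l$ and observe that
\[
\E\|P_l^\perp X_j\|_2^2=\int_0^1\{(P_l^\perp\otimes P_l^\perp)\Gamma_{jj}\}(u,u)\,du.
\]
On each diagonal square of side $2^{-l}$, the function $\Gamma_{jj}$ is uniformly within $C2^{-\alpha l}$ of a polynomial that $P_l^\perp\otimes P_l^\perp$ annihilates. The integral is therefore at most $C2^{-\alpha l}$. We have $\|Q_lX_j\|_2\le\|P_{l-1}^\perp X_j\|_2$ for $l\ge1$, and $\E\|X_j\|_2^2\le C$. Thus $\E\|Q_lX_j\|_2^2\le C2^{-\alpha l}$ for all $l\ge0$, and
\[
\|Q_l\Gamma_{jk}Q_m\|_{\cS_1}=\|\E(Q_lX_j\otimes Q_mX_k)\|_{\cS_1}\le\E\big(\|Q_lX_j\|_2\|Q_mX_k\|_2\big)\le C2^{-\alpha(l+m)/2}.\qedhere
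\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:LL}}

We treat the covariance in two steps and then indicate the changes for the mean.

\subsubsection{The Local Design Matrices}

Choose a nondegenerate interval $I_0\subset(0,1)$ on which $K\ge c$. Partition $\cU^2$ into equal squares with side between $\epsilon h/2$ and $\epsilon h$, where $\epsilon$ is a small constant. Let $\Lambda$ be the measure that puts mass $w_{ijk}$ at each point $z_{itt'}=(U_{ijt},U_{ikt'})$, $(t,t')\in\cT_i$.

For a square $E$ of the partition, $n\Lambda(E)$ is a sum of $n$ independent variables with values in $[0,C]$, and its mean is of order $nh^2$. By Chernoff's bound, $\Lambda(E)\asymp h^2$ for all $E$, outside an event of probability at most
\[
Ch^{-2}e^{-cnh^2}\le C(n/x)^{2/3}\exp\{-cx(n/x)^{1/3}\}\le Ce^{-x}.
\]
The last step holds because $n/x$ exceeds a large constant. We work outside this event.

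Fix $z\in\cU^2$. Since $h\le1/2$, one of the four squares $z+h\{(\pm I_0)\times(\pm I_0)\}$ lies in $\cU^2$. Consider an affine function $\pi(z')=b_0+b^\top(z'-z)/h$ with $b_0^2+|b|^2=1$. By compactness, $|\pi|\ge c'$ somewhere on that square, with $c'$ depending only on $I_0$. The function $\pi$ is $h^{-1}$-Lipschitz. For small $\epsilon$, the square therefore contains a square $E$ of the partition on which $|\pi|\ge c'/2$. It follows that
\[
\int\pi(z')^2(K_h\otimes K_h)(z'-z)\,d\Lambda(z')\ge c,\qquad\int(K_h\otimes K_h)(z'-z)\,d\Lambda(z')\le C.
\]
So the local design matrix has smallest eigenvalue at least $c$.

The smoother reproduces affine functions, and $\Sigma_{jk}$ is within $Ch^2$ of its tangent plane on the window. Hence $|\widehat\Sigma^{\LL}_{jk}(z)-\Sigma_{jk}(z)|$ is bounded by $Ch^2$ plus three terms of the form $C|S(z)|$, where
\[
S=\frac1n\sum_{i=1}^n\xi_i,\qquad\xi_i(z)=nw_{ijk}\sum_{(t,t')\in\cT_i}\zeta_{itt'}\,\phi(z_{itt'}-z),\qquad\zeta_{itt'}=\Theta_{itt'}-\Sigma_{jk}(z_{itt'}).
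\]
In each term, $\phi$ is a deterministic function supported on $[-h,h]^2$ and bounded by $Ch^{-2}$.

\subsubsection{Concentration Inequality in $L_2$ Norm}

We now bound $\|S\|_2$ unconditionally. Apply Lemma~\ref{lem:tal}(b) with $\cF$ the unit ball of $L_2(\cU^2)$. Given the time points, each $\zeta_{itt'}$ is centered and satisfies $\E\exp(|\zeta_{itt'}|/C)\le2$, by Assumption~\ref{a:LL}. Also, $nw_{ijk}|\cT_i|\le C$.

Let $N_i(z)$ count the pairs $(t,t')$ with $z_{itt'}\in z+[-h,h]^2$. Two pairs involve $a\in\{2,3,4\}$ distinct time points. There are $O(T^a)$ such configurations, and each falls in the window with probability $O(h^a)$. Therefore
\[
\E\xi_i(z)^2\le C(Th)^{-4}\E N_i(z)^2\le C\{1+(Th)^{-2}\},
\]
and $\E\|S\|_2\le C\{n^{-1/2}+(nT^2h^2)^{-1/2}\}$.

For $\|g\|_2\le1$, the inequalities of Minkowski and Young give $\E\langle\xi_i,g\rangle^2\le C\|\phi*g\|_2^2\le C$. Finally, $\|\phi\|_2\le C/h$, so convexity gives $\E\exp(h\|\xi_i\|_2/C)\le2$. The lemma yields
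\[
\big\|\|S\|_2\big\|_{(x)}\le C\Big\{(nT^2h^2)^{-1/2}+\Big(\frac xn\Big)^{1/2}+\frac{x}{nh}\log\frac{en}x\Big\}.
\]
The last term is at most $(x/n)^{2/3}\log(en/x)\le C(x/n)^{1/2}$. Markov's inequality completes the proof for the covariance.

For the mean, replace squares by intervals and $\zeta_{itt'}$ by $Y_{ijt}-\mu_j(U_{ijt})$. The design event then fails with probability at most $Ch^{-1}e^{-cnh}\le Ce^{-x}$. The three bounds become $\E\xi_i(u)^2\le C\{1+(Th)^{-1}\}$, $\E\langle\xi_i,g\rangle^2\le C$ and $\E\exp(h^{1/2}\|\xi_i\|_2/C)\le2$. The conclusion follows in the same way. \hfill$\blacksquare$

\subsection{Proof of Theorem~\ref{thm:conc}}

Clipping at $L$ does not increase the error of $\hat\mu_j$, and
\[
\|\hat\mu_j\otimes\hat\mu_k-\mu_j\otimes\mu_k\|_r\le L(\|\hat\mu_j-\mu_j\|_r+\|\hat\mu_k-\mu_k\|_r).
\]
Since $\rho_{\mu,r}\le\rho_{\Sigma,r}$, it suffices to show that
\begin{equation}\label{goal}
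\big\|\|\hat\theta-\theta\|_r\big\|_{(x)}\le C\rho\qquad(D=1,2).
\end{equation}
We proceed in five steps. We control the Gram operators, decompose the summands, bound the expected noise, and then treat the two norms.

In all cases $n^{-1/2}\le\rho\le1$, and the definitions of $\rho$ and $d$ imply
\begin{equation}\label{basic}
x/n\le\rho^2,\qquad d/(nT)\le\rho^2,\qquad\rho\le d^{-\alpha}\le2^\alpha\rho.
\end{equation}
Put $y=x+\log(ed)$, so that $y\le C(x+\log n)$. When $r=\infty$, the definitions also give
\begin{equation}\label{basic.sup}
\nu y/n\le C\rho^2,\qquad\text{where }\nu=(1+d/T)^D-1\ge d/T.
\end{equation}

\subsubsection{The Gram Operators}

Let $G=\E(e_U\otimes e_U)$, where $U$ has density $f$. Since $\langle g,Gg\rangle=\int g^2f$, the spectrum of $G$ lies in $[m_f,M_f]$. Denote the block of a cell $I$ by a subscript $I$, and put
\[
\Delta_{j,2}=\Big(\frac1d\sum_I\|\widehat G_{j,I}-G_I\|_\tF^2\Big)^{1/2},\qquad\Delta_{j,\infty}=\max_I\|\widehat G_{j,I}-G_I\|_\tF.
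\]
We claim that
\begin{equation}\label{gram}
\|\Delta_{j,r}\|_{(x)}\le C\rho.
\end{equation}
Each $\widehat G_{j,I}$ is the Frobenius projection of $\widetilde G_{j,I}$ onto the symmetric matrices with spectrum in $[m_f,M_f]$. Also, $\|e_z\|_2^2\le Cd$.

For $r=2$, equip the symmetric block diagonal operators with the inner product $d^{-1}\tr(HH')$. Apply Lemma~\ref{lem:proj} to the convex set of those with spectrum in $[m_f,M_f]$. Every $H$ in the resulting set $\cF$ satisfies $\|H\|_{\rm op}\le M_f/\rho$ and $d^{-1}\sum_I\|H_I\|_\tF^2\le1$. When $U\in I$, we have $|\langle e_U\otimes e_U,H\rangle|\le C\|H_I\|_{\rm op}$. This variable is thus bounded by $C/\rho$ and has second moment at most $C$. The squared norm of $e_U\otimes e_U$ is at most $Cd$. Lemmas~\ref{lem:proj} and~\ref{lem:tal}(a) give
\[
\|\Delta_{j,2}\|_{(x)}\le\rho+C\Big\{\Big(\frac d{nT}\Big)^{1/2}+\Big(\frac x{nT}\Big)^{1/2}+\frac x{nT\rho}\Big\}\le C\rho.
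\]

For $r=\infty$, use $\|\widehat G_{j,I}-G_I\|_\tF\le\|\widetilde G_{j,I}-G_I\|_\tF$. Each of the $O(d)$ entries of these blocks is a centered average of $n_1T$ variables, bounded by $Cd$ and with second moments at most $Cd$. By \eqref{maxB} and \eqref{basic.sup},
\[
\|\Delta_{j,\infty}\|_{(x)}\le C\Big\{\Big(\frac{dy}{nT}\Big)^{1/2}+\frac{dy}{nT}\Big\}\le C\rho.
\]

\subsubsection{Decomposition of the Summands}

From now on we condition on the first $n_1$ subjects. All constants are uniform in their data. We drop the index $i$ when referring to a single later subject.

The function $\kappa_{j,z}$ is supported on the cell of $z$ and is bounded by $Cd$. Moreover, $\langle\kappa_{j,z},g\rangle=(\widehat G_j^{-1}g)(z)$ for $g\in V_J$, and $\|P_lg\|_2\le C2^{l/2}\|g\|_1$ for every $g$. Consequently, for $g\in V_J$ and $q\in\{2,3\}$,
\begin{equation}\label{kappa}
\|\kappa_{j,z}\|_1\le C,\quad\|Q_l\kappa_{j,z}\|_2\le C2^{l/2},\quad\E\langle\kappa_{j,U},g\rangle^2\le C\|g\|_2^2,\quad\E|\kappa_{j,U}(u)|^q\le Cd^{q-1}.
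\end{equation}

Define $\Pi_jg=\int g(z)\kappa_{j,z}f(z)\,dz$. This operator acts separately on each cell, where it is bounded in the supremum norm. Write
\[
A_j=\Pi_jX_j+\eta,\qquad B_k=\Pi_kX_k+\eta'.
\]
Given $\bX$, each of $\eta$ and $\eta'$ is an average of $T'$ independent centered terms. The two averages use different observations, so they are conditionally independent, also when $j=k$. Therefore $\E\xi=\Pi_j\mu_j$ if $D=1$, and $\E\xi=(\Pi_j\otimes\Pi_k)\Gamma_{jk}$ if $D=2$.

On $V_J$ we have $\Pi_j-\mathrm{Id}=\widehat G_j^{-1}(G-\widehat G_j)$. Hence $\Pi_j$ changes a bounded polynomial of degree at most $\alpha_0$ by at most $C\|\widehat G_{j,I}-G_I\|_\tF$, uniformly on the cell $I$. On each cell or product of two cells, $\theta$ is within $Cd^{-\alpha}$ of a bounded polynomial of that degree. It follows that
\begin{equation}\label{bias}
\|\E\xi-\theta\|_r\le C(\rho+\Delta_{j,r}+\Delta_{k,r}),
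\end{equation}
with the convention that $k=j$ when $D=1$.

Let $W=1+\|X_j\|_\infty+\|X_k\|_\infty$, so that $\E W^s\le C$ by Lemma~\ref{lem:path}. Write $\E_X$ for expectation given $\bX$. Given $\bX$ and the time points, the $q$th absolute moment of an observation is at most $CW^q$ for $q\le s$. From \eqref{kappa} we obtain, for $g\in V_J$ and $2\le q\le s$,
\begin{align}
\E_X\langle\eta,g\rangle^2&\le CW^2\|g\|_2^2/T,&\E_X\|Q_l\eta\|_2^q&\le CW^q(2^l/T)^{q/2},\label{eta1}\\
\E_X\eta(u)^2&\le CW^2d/T,&\E_X|A_j(u)|^3&\le CW^3(1+d/T)^2.\label{eta2}
\end{align}
The two bounds on the left are variance computations. The second bound in \eqref{eta1} is the Marcinkiewicz--Zygmund inequality in Hilbert space. The second bound in \eqref{eta2} follows from Rosenthal's inequality, which gives $\E_X|\eta(u)|^3\le CW^3\{(d/T)^{3/2}+(d/T)^2\}$. The same bounds hold for $\eta'$ and $B_k$.

\subsubsection{The Expected Noise}

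Let $r=2$ and $d_*=\rho^{-1/(\alpha+1)}$. Let $\cF=\{g:\|g\|_2\le1,\ \rho g\in\cK-\cK\}$, with $\cK$ as in Section~\ref{sec:multi}, and write $\bar\xi=n_2^{-1}\sum_{i>n_1}\xi_i$. The key estimate is
\begin{equation}\label{key}
\E|\bar\xi-\E\xi|_\cF\le C\rho.
\end{equation}

If $D=1$, then \eqref{eta2} gives $\E\|\xi\|_2^2\le C(1+d/T)$. Since $|\cdot|_\cF\le\|\cdot\|_2$, the left-hand side of \eqref{key} is at most $C\{(1+d/T)/n\}^{1/2}\le C\rho$.

If $D=2$, then $\E\|\xi-\eta\otimes\eta'\|_2^2\le C(1+d/T)$, so the same argument handles $\xi-\eta\otimes\eta'$. It remains to bound $\E|Z|_\cF$ for the centered average $Z=n_2^{-1}\sum_i\eta_i\otimes\eta_i'$. Put $Z_{lm}=Q_lZQ_m$, so that
\[
|Z|_\cF\le\sum_{l,m\le J}|Z_{lm}|_\cF.
\]
By symmetry, we consider only $l\ge m$. Set
\[
q=2+\frac4\alpha,\qquad\vartheta=\frac12-\frac1q=\frac1{\alpha+2}.
\]
Then $2q\le s$ and $\alpha\vartheta=2/q$.

The summand $M_0=Q_l\eta\otimes Q_m\eta'$ is a matrix of rank at most one, with $O(2^l)$ rows and $O(2^m)$ columns. By \eqref{eta1} and conditional independence,
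\[
\|\E M_0M_0^\top\|_{\rm op}\le\frac{C2^m}{T^2},\qquad\|\E M_0^\top M_0\|_{\rm op}\le\frac{C2^l}{T^2},\qquad\E\|M_0\|_{\cS_q}^q\le C\Big(\frac{2^{l+m}}{T^2}\Big)^{q/2}.
\]
A second moment computation and Lemma~\ref{lem:ros} therefore give
\begin{align}
\E\|Z_{lm}\|_{\cS_2}&\le C(nT^2)^{-1/2}2^{(l+m)/2},\label{S2}\\
\E\|Z_{lm}\|_{\cS_q}&\le C(nT^2)^{-1/2}2^{(l+m)/2}\big(2^{-m\vartheta}+n^{-\vartheta}\big).\label{Sq}
\end{align}
For $g\in\cF$, the block $g_{lm}=Q_lgQ_m$ satisfies $\|g_{lm}\|_{\cS_2}\le1$ and, by \eqref{K2}, $\|g_{lm}\|_{\cS_1}\le2R2^{-\alpha(l+m)/2}/\rho$. H\"older's inequality gives $\|g_{lm}\|_{\cS_{q/(q-1)}}\le\|g_{lm}\|_{\cS_1}^{2\vartheta}\|g_{lm}\|_{\cS_2}^{2/q}$. By duality,
\begin{equation}\label{dual}
|Z_{lm}|_\cF\le\|Z_{lm}\|_{\cS_2}\wedge C\|Z_{lm}\|_{\cS_q}\big(2^{-\alpha(l+m)/2}/\rho\big)^{2\vartheta}.
\end{equation}

To sum these bounds, put $a=2^l/d$ and $b=2^{l+m}/(dd_*)$. The inequality $\rho\ge(nT^2)^{-\beta}$ implies $dd_*/(nT^2)\le\rho^2$. Together with $d^{-\alpha}\asymp\rho$ and $d_*^{-\alpha}=\rho d_*$, this yields
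\[
(nT^2)^{-1/2}2^{(l+m)/2}\le\rho b^{1/2},\qquad2^{-\alpha(l+m)/2}/\rho\le Cb^{-\alpha/2}d_*^{1/2},\qquad d_*2^{-m}=a/b.
\]
Substituting into \eqref{S2}--\eqref{dual}, and using $b^{1/2}(a/b)^\vartheta b^{-\alpha\vartheta}=a^\vartheta b^{-1/q}$, we obtain
\begin{equation}\label{block}
\E|Z_{lm}|_\cF\le C\rho\big(b^{1/2}\wedge a^\vartheta b^{-1/q}\big)+C\tau_{lm}I(d>n),
\end{equation}
where
\[
\tau_{lm}=n^{1/q}(nT)^{-1}2^{(l+m)/2}\big(2^{-\alpha(l+m)/2}/\rho\big)^{2\vartheta}.
\]
The indicator appears because $n^{-\vartheta}\le2^{-m\vartheta}$ when $d\le n$.

For fixed $l$, the value of $b$ runs through a geometric progression as $m$ varies. The sum over $m$ of the minima in \eqref{block} is thus at most a constant times their value at the crossing point, namely $a^{\vartheta q/(q+2)}$. Summing over $a=1,1/2,1/4,\dots$ gives a constant.

Finally, suppose that $d>n$. Then $n^{-1/2}\le\rho\le d^{-\alpha}<n^{-\alpha}$, so $\alpha<1/2$ and $\alpha\vartheta<1/2$. Hence $\tau_{lm}$ increases geometrically in both $l$ and $m$, and
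\[
\sum_{l,m\le J}\tau_{lm}\le C\tau_{JJ}\le Cn^{1/q}\frac d{nT}\le Cn^{1/q}\rho^2\le C\rho,
\]
because $1/q<\alpha$. This proves \eqref{key}.

\subsubsection{Concentration Inequality in $L_2$ Norm}

Choose $l$ with $2^l\le d_*<2^{l+1}$, and note that $l\le J$. By \eqref{K1} and \eqref{approx}, every $g\in\cF$ satisfies
\[
\|g\|_\infty\le C2^l+2R2^{-\alpha l}/\rho\le Cd_*.
\]
Thus $|\cdot|_\cF\le Cd_*\|\cdot\|_1$.

Let $M_1=\rho^{-\alpha/(\alpha+1)}$, and let $\xi^\circ=\xi I(\|\xi\|_1\le M_1)$ be the trimmed summand. With $q_1=2+2/\alpha$, we have $d_*M_1=1/\rho$ and $M_1^{-q_1}=\rho^2$. By \eqref{kappa}, each of $\|A_j\|_1$ and $\|B_k\|_1$ is at most a constant times an average of absolute values of observations. Since $2q_1\le s$, it follows that $\E\|\xi\|_1^{q_1}\le C$. Hence
\begin{equation}\label{trim}
|\xi^\circ|_\cF\le C/\rho,\qquad\E|\xi-\xi^\circ|_\cF\le Cd_*M_1^{1-q_1}=C\rho.
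\end{equation}
By \eqref{key} and \eqref{trim}, the trimmed average $\bar\xi^\circ$ satisfies $\E|\bar\xi^\circ-\E\xi^\circ|_\cF\le C\rho$.

We next bound the weak variance. For $D=2$ and $g\in\cF$, Jensen's inequality reduces $\xi$ to a single pair of observations. With $U$ and $U'$ independent,
\[
\E\langle\xi^\circ,g\rangle^2\le\E\langle\xi,g\rangle^2\le C\,\E\langle\kappa_{j,U}\otimes\kappa_{k,U'},g\rangle^2\le C\|\widehat G_j^{-1}g\widehat G_k^{-1}\|_2^2\le C.
\]
For $D=1$ the same bound follows from \eqref{kappa}. Lemma~\ref{lem:tal}(a), together with \eqref{trim} and \eqref{basic}, now gives
\[
\big\||\bar\xi^\circ-\E\xi|_\cF\big\|_{(x)}\le C\Big\{\rho+\Big(\frac xn\Big)^{1/2}+\frac x{n\rho}\Big\}\le C\rho.
\]
By Lemma~\ref{lem:member}, we may apply Lemma~\ref{lem:proj} at the point $\bP_J\theta$, with $B=\E\xi-\bP_J\theta$ and $S=\bar\xi^\circ-\E\xi$. Using \eqref{approx} and \eqref{bias}, we obtain
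\[
\|\hat\theta-\theta\|_2\le C(\rho+\Delta_{j,2}+\Delta_{k,2})+|\bar\xi^\circ-\E\xi|_\cF.
\]
Removing the conditioning and using \eqref{gram} proves \eqref{goal} for $r=2$.

\subsubsection{Concentration Inequality in Supremum Norm}

Let $r=\infty$. For $g\in V_J^{\otimes D}$, equivalence of norms on polynomials gives $\|g\|_\infty\le C\max_{z\in\cN^D}|g(z)|$. In view of \eqref{gram} and \eqref{bias}, it suffices to bound $\max_{z\in\cN^D}|\hat\theta(z)-\E\xi(z)|$.

With $\nu$ as in \eqref{basic.sup}, the clipping level is $M=(1+\nu)\rho^{-1/2}$. By \eqref{basic}, we have $y/n\le\rho^2\{1+\log(ed)\}\le C\rho^{3/2}$. Together with \eqref{basic.sup}, this gives
\begin{equation}\label{My}
My/n\le C\rho.
\end{equation}
Let $\zeta=\Pi_jX_j$ if $D=1$, and $\zeta=\Pi_jX_j\otimes\Pi_kX_k$ if $D=2$. By \eqref{eta2} and conditional independence,
\[
\E\zeta(z)^2\le C,\qquad\E\{\xi(z)-\zeta(z)\}^2\le C\nu,\qquad\E|\xi(z)|^3\le C(1+\nu)^2.
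\]
The bias caused by clipping is at most $\E|\xi(z)|^3/M^2\le C\rho$. For the fluctuation, write
\[
[\xi]_M=\big([\xi]_M-[\zeta]_M\big)+[\zeta]_M.
\]

The first part is bounded in absolute value by $2M\wedge|\xi-\zeta|$. By \eqref{maxB}, \eqref{basic.sup} and \eqref{My}, the maximum of its centered averages over the $O(d^D)$ nodes has $\|\cdot\|_{(x)}$ norm at most $C\{(\nu y/n)^{1/2}+My/n\}\le C\rho$.

For the second part, use symmetrization and the contraction principle \citep[Theorem~4.12]{ledoux1991}. With independent random signs $\omega_i$,
\[
\E\max_z\Big|\frac1{n_2}\sum_i\big\{[\zeta_i(z)]_M-\E[\zeta(z)]_M\big\}\Big|\le4\,\E\Big\|\frac1{n_2}\sum_i\omega_i\zeta_i\Big\|_\infty\le Cn^{-1/2}.
\]
The last step uses Lemma~\ref{lem:path} and the boundedness of $\Pi_j$ and $\Pi_j\otimes\Pi_k$ in the supremum norm. Apply Lemma~\ref{lem:tal}(a), with $\cF$ the set of signed coordinate vectors indexed by the nodes. It bounds the $\|\cdot\|_{(x)}$ norm of this maximum by $C\{(x/n)^{1/2}+Mx/n\}\le C\rho$. This proves \eqref{goal} for $r=\infty$. The tail bounds follow from Markov's inequality. \hfill$\blacksquare$

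\subsection{Proof of Theorem~\ref{thm:minimax}}

\subsubsection{Upper Bounds}

If $x_p\le n/2$, use Theorem~\ref{thm:conc} with $x=x_p$. For any nonnegative variables $Z_{jk}$,
\[
\E\max_{j,k}Z_{jk}\le p^{2/x_p}\max_{j,k}\|Z_{jk}\|_{(x_p)}\le e^2\max_{j,k}\|Z_{jk}\|_{(x_p)}.
\]
If $x_p>n/2$, the claimed rates are of constant order, and the zero estimator attains them.

\subsubsection{Tools for the Lower Bounds}\label{sec:tools}

We use two standard facts \citep[Corollary~2.18 and Lemma~4.7]{massart2007}.
\begin{itemize}
\item \emph{Birg\'e's form of Fano's lemma.} Suppose that the laws $\pr_0,\dots,\pr_H$, $H\ge1$, have parameters at pairwise distance at least $2\delta$. Suppose also that $\mathrm{KL}(\pr_a,\pr_0)\le\frac12\log(H+1)$ for all $a$. Then every estimator has error at least $\delta$ with probability at least $1/(2e+1)>1/7$ under one of these laws.
\item \emph{The Varshamov--Gilbert lemma.} For every $N\ge1$, there is a set $\Omega_N\subset\{-1,1\}^N$ with at least $e^{N/8}$ elements, any two of which differ in at least $N/4$ places.
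\end{itemize}
Each rate is a maximum of at most three terms, so it suffices to treat the terms separately.

We take $f\equiv1$, errors with law $N(0,\sigma^2)$, and independent Gaussian components $X_j$. Components that are not specified are zero. The letters $Z$ and $Z'$, with any indices, denote independent standard normal variables, and $\gamma\in(0,1)$ is a sufficiently small constant.

Fix an infinitely differentiable $\psi$ supported in $(0,1)$, with $\int\psi=0$ and $\|\psi\|_\infty=1$. For an integer $d\ge1$ and $a\in[d]$, put
\[
\psi_a^d(u)=\psi(2du-a+1),\qquad\chi_a^d(u)=\psi_a^d(u-1/2).
\]
The $\psi_a^d$ have disjoint supports in $(0,1/2)$, and the $\chi_a^d$ have disjoint supports in $(1/2,1)$. Their squared $L_2$ norms are of order $1/d$. Consider a linear combination of the bumps of one such family, or of the tensor products of two families, with resolutions at most $d$. If its coefficients are bounded by $d^{-\alpha}$, it belongs to $\cH^\alpha(C)$. This observation places all the models below in $\cP$ when $\gamma$ is small.

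If two covariance matrices $S_0$ and $S_1$ have eigenvalues at least $\sigma^2$, the sum of the two Kullback--Leibler divergences between $N(0,S_0)$ and $N(0,S_1)$ is
\[
\tfrac12\tr\{(S_1-S_0)S_0^{-1}(S_1-S_0)S_1^{-1}\}\le\|S_1-S_0\|_\tF^2/(2\sigma^4).
\]
Now suppose that two centered models differ in one component only, and that the difference $\Delta$ of their covariance functions vanishes on the diagonal. Conditioning on the time points shows that the divergence between the laws of the data satisfies
\begin{equation}\label{KL}
\mathrm{KL}\le CnT^2\|\Delta\|_2^2.
\end{equation}

\subsubsection{The Parametric Term}

Let $\delta=\gamma^2\{1\wedge(x_p/n)^{1/2}\}$, and index the hypotheses by $k\in\{0,\dots,p\}$. For the means, take the constant curves $X_j\equiv\delta I(j=k)+\gamma^{1/2}Z_j$. For the covariances, take $X_j\equiv\{\gamma+\delta I(j=k)\}^{1/2}Z_j$. The parameters are at distance $\delta$ in both norms. Even if the curves are observed exactly, the divergence from hypothesis $0$ is at most $n\delta^2/\gamma^2\le\gamma^2x_p\le\frac12\log(p+1)$.

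This gives the lower bound $c\{1\wedge(x_p/n)^{1/2}\}$, which finishes the proof when $x_p\ge n$. From now on let $x_p<n$. Put $y=x_p+\log n$, so that $y\le nT$.

\subsubsection{The Univariate Terms}

Let $g_1,\dots,g_p$ be functions with integral zero. For the means, take $X_j=g_j$. For the covariances, take $X_j=Z_j(\gamma+g_j)$. In both cases the divergence between the models for $(g_j)$ and $(g_j')$ is at most $CnT\sum_j\|g_j-g_j'\|_2^2$. In the second case, this follows by revealing the $Z_j$. There we also have $\int\Sigma_{jj}(u,v)\,dv=\gamma^2+\gamma g_j(u)$, so the covariance functions are at $L_r$ distance at least $\gamma\|g_j-g_j'\|_r$. One family of functions $g_j$ thus serves for both targets.

For $r=2$, let $d=\lceil(nT)^{1/(2\alpha+1)}\rceil$ and $g_1=\gamma d^{-\alpha}\sum_a\omega_a\psi_a^d$ with $\omega\in\Omega_d$. The pairwise distances are at least $c\gamma d^{-\alpha}$. The divergences are at most $C\gamma^2nTd^{-2\alpha}\le C\gamma^2d$. This gives the term $(nT)^{-\alpha/(2\alpha+1)}$.

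For $r=\infty$, let $d=\lceil(nT/y)^{1/(2\alpha+1)}\rceil$. Under hypothesis $0$, all the $g_j$ vanish. Under hypothesis $(j,a)\in[p]\times[d]$, we set $g_j=\gamma d^{-\alpha}\psi_a^d$ and leave the others at zero. The distances are $\gamma d^{-\alpha}$, and the divergences are at most $C\gamma^2nTd^{-2\alpha-1}\le C\gamma^2y$. Since $n\le yd^{2\alpha+2}$ and $\log y\le y/2$, we have $y\le x_p+y/2+C\log d$. Hence
\begin{equation}\label{count}
y\le C\log(pd+1).
\end{equation}
This gives the term $\{y/(nT)\}^{\alpha/(2\alpha+1)}$.

\subsubsection{The Bivariate Term in Hilbert--Schmidt Norm}

Let $\rho=(nT^2)^{-\beta}$, $d=\lceil\rho^{-1/\alpha}\rceil$ and $d_*=\lceil\rho^{-1/(\alpha+1)}\rceil\le d$. Abbreviate $\psi_a=\psi_a^d$ and $\chi_b=\chi_b^{d_*}$. Regard $\omega\in\Omega_{dd_*}$ as a $d\times d_*$ matrix, and set
\[
X_1=\gamma\sum_{b=1}^{d_*}Z_b\Big(d_*^{-\alpha/2}\chi_b+d^{-\alpha/2}d_*^{-1/2}\sum_{a=1}^d\omega_{ab}\psi_a\Big).
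\]
Put $\tau=d^{-\alpha/2}d_*^{-(\alpha+1)/2}$, so that $\tau\asymp\rho\asymp d^{-\alpha}$. The covariance function $\Sigma^\omega$ of $X_1$ is given by
\[
\frac{\Sigma^\omega}{\gamma^2}=d_*^{-\alpha}\sum_b\chi_b\otimes\chi_b+\tau\sum_{a,b}\omega_{ab}(\psi_a\otimes\chi_b+\chi_b\otimes\psi_a)+d^{-\alpha}\sum_{a,a'}\frac{(\omega\omega^\top)_{aa'}}{d_*}\,\psi_a\otimes\psi_{a'}.
\]
Since $|(\omega\omega^\top)_{aa'}|\le d_*$, each of the three terms lies in $\cH^\alpha(C)$.

The first term does not depend on $\omega$, and the other two are bounded by $C\rho$. Since $(\omega\omega^\top)_{aa}=d_*$, the diagonal $\Sigma^\omega(u,u)$ does not depend on $\omega$ either. By \eqref{KL} and the definition of $\beta$, all divergences are at most
\[
C\gamma^4nT^2\rho^2=C\gamma^4\rho^{-1/\alpha-1/(\alpha+1)}\le C\gamma^4dd_*.
\]
For small $\gamma$, this is at most $\frac12\log|\Omega_{dd_*}|$. On the other hand, integrating over $(0,1/2)\times(1/2,1)$ shows that, for distinct $\omega,\omega'\in\Omega_{dd_*}$,
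\[
\|\Sigma^\omega-\Sigma^{\omega'}\|_2^2\ge\frac{c\gamma^4\tau^2}{dd_*}\sum_{a,b}(\omega_{ab}-\omega'_{ab})^2\ge c\gamma^4\rho^2.
\]
This gives the term $(nT^2)^{-\beta}$.

\subsubsection{The Bivariate Term in Supremum Norm}

Let $d=\lceil(nT^2/y)^{1/(2\alpha+2)}\rceil$. Under hypothesis $0$, take
\[
X_j=\gamma d^{-\alpha/2}\sum_{a=1}^d(Z_{ja}\psi_a^d+Z_{ja}'\chi_a^d)\qquad(j\in[p]).
\]
Under hypothesis $(j,a)$, replace $Z_{ja}'$ by $Z_{ja}$. This adds $\gamma^2d^{-\alpha}(\psi_a^d\otimes\chi_a^d+\chi_a^d\otimes\psi_a^d)$ to $\Sigma_{jj}$, a function that vanishes on the diagonal. The pairwise distances are $\gamma^2d^{-\alpha}$. By \eqref{KL}, the divergences are at most $C\gamma^4nT^2d^{-2\alpha-2}\le C\gamma^4y$. Again $n\le yd^{2\alpha+2}$, so \eqref{count} holds. This gives the term $\{y/(nT^2)\}^{\alpha/(2\alpha+2)}$ and completes the proof. \hfill$\blacksquare$

\subsection{Proof of Theorem~\ref{thm:linear}}

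We keep the setting of Section~\ref{sec:tools} and drop the component index. Let $d=\lceil(nT^2)^{1/(2\alpha+2)}\rceil$ and $\tau=\gamma d^{-\alpha}$. Draw independent random signs $\omega_a$ and $\omega_a'$, common to all subjects, and put
\[
g=\sum_{a=1}^d(\omega_a\psi_a^d+\omega_a'\chi_a^d),\qquad X_i=\tau^{1/2}Z_ig.
\]
For each choice of signs, this model belongs to $\cP$ and has covariance $\Sigma=\tau g\otimes g$. Condition on the time points, and let $\E$ average over everything else, including the signs.

The functions $\psi_a^d\otimes\chi_b^d$ are orthogonal. The coefficient of $\widetilde\Sigma-\Sigma$ along one of them has the form
\[
E_{ab}=\sum_{i}\sum_{t<t'}w_{itt'}Y_{it}Y_{it'}-\tau\omega_a\omega_b',
\]
with deterministic numbers $w_{itt'}$ depending on $(a,b)$. Put
\[
h_{itt'}=\psi_a^d(U_{it})\chi_b^d(U_{it'})+\chi_b^d(U_{it})\psi_a^d(U_{it'}),\qquad H_{ab}=\sum_i\sum_{t<t'}h_{itt'}^2.
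\]
The variables $\omega_a\omega_b'$ and $\varepsilon_{it}\varepsilon_{it'}/\sigma^2$, $t<t'$, are orthonormal. Bessel's inequality, followed by the Cauchy--Schwarz inequality, gives
\[
\E E_{ab}^2\ge\tau^2\Big(1-\sum w_{itt'}h_{itt'}\Big)^2+\sigma^4\sum w_{itt'}^2\ge\big(\tau^{-2}+\sigma^{-4}H_{ab}\big)^{-1}.
\]
Each pair of time points contributes to at most one $H_{ab}$, so $\sum_{a,b}H_{ab}\le CnT^2$. By Jensen's inequality, the loss $F=\|\widetilde\Sigma-\Sigma\|_2^2$ satisfies
\[
\E F\ge\frac c{d^2}\sum_{a,b}\E E_{ab}^2\ge c\big(\tau^{-2}+CnT^2d^{-2}\big)^{-1}\ge cd^{-2\alpha}.
\]
Now $F$ is a nonnegative polynomial of degree at most eight in independent Gaussian and sign variables. Hypercontractivity gives $\E F^2\le C(\E F)^2$. The Paley--Zygmund inequality then yields $\pr(F\ge cd^{-2\alpha})\ge c$ for every realization of the time points. After averaging over the time points, the same bound holds for at least one fixed choice of signs. \hfill$\blacksquare$

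\subsection{Proofs of Propositions~\ref{prop:fpca} and~\ref{prop:th}}

Projection onto the positive semidefinite cone does not increase the Hilbert--Schmidt distance to $\Sigma_{jj}$. On $\Omega$, the perturbation bounds of \citet[Lemmas~4.2 and~4.3]{bosq2000} therefore give $|\hat\lambda_{jl}-\lambda_{jl}|\le\lambda$ and $\delta_{jl}\|\hat\phi_{jl}-\phi_{jl}\|_2\le2\sqrt2\,\lambda$. This proves Proposition~\ref{prop:fpca}.

On $\Omega$, every zero entry is thresholded to zero. A nonzero entry has error at most $\lambda$ if it is kept, and norm at most $3\lambda$ if it is discarded. Summing over a row proves Proposition~\ref{prop:th}. \hfill$\blacksquare$

\end{document}
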